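# Four classes of transition fronts in chains with convex energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady transition fronts in the Fermi–Pasta–Ulam (FPU) chain have been divided into subkinks, shocks and superkinks on the basis of a bilinear model, and radiating shocks are believed to require a nonconvex energy. We study the exact lattice equation with general nonlinear interactions. Under a one-sided condition, which the convex bilinear model satisfies, we prove that there are no steady shocks, whatever their wake. Without this condition the picture changes. We show that smooth, uniformly convex chains carry radiating shocks, radiating subkinks, superkinks, and fronts of a fourth class, antishocks. The limiting strains, the two sound speeds, any velocity above the first lattice resonance and any sufficiently small admissible driving force can all be prescribed. We also find an open set of uniformly convex interactions, including polynomial ones, for which uncountably many different waves enter the same state with the same velocity.

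## I. Introduction

A front that switches a lattice from one state to another must dispose of the energy it releases. In a Hamiltonian lattice it can do so only by emitting waves. Which fronts can then move steadily is a question common to phase boundaries, shocks in crystals and switching waves in metamaterials. Its simplest setting is the FPU chain, written in dimensionless strains as

$$\ddot r_n=\sigma(r_{n+1})-2\sigma(r_n)+\sigma(r_{n-1}),\qquad \sigma=\Phi'. \tag{1}$$

We call the energy $\Phi$ uniformly convex if $\inf\sigma'>0$.

Gorbushin, Vainchtein and Truskinovsky [1] solved the traveling wave problem for bilinear $\sigma$, assuming that the profile crosses the switching strain once. They found three classes of fronts: subkinks, shocks and superkinks. Their shocks were admissible only for nonconvex $\Phi$, and they described the absence of steady shocks in convex chains as well known. A quasicontinuum model suggested that the list of classes remains complete for smooth interactions.

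For smooth convex energies, Iooss [2] constructed small superkinks. Herrmann and Rademacher [3] constructed monotone superkinks of any size under an area condition; see also [4,5]. Fronts with oscillatory tails are known for nonconvex piecewise quadratic energies [6–9] and for small perturbations of such energies [10]. Their existence in more general chains was posed as a problem in [4]. Steady shocks are also known with damping [11] and in the singular hard-rod limit [12]. Related fronts occur in fifth-order dispersive equations [13] and in a truncated normal form of the chain [14]. We know of no earlier example of a radiating front, a subkink or an antishock in (1) with a smooth, uniformly convex energy.

In this paper we construct all of these. We also prove a nonexistence theorem that explains why the convex bilinear model has no steady shocks. The construction starts from an explicit pulse in a chain whose springs move freely between two hard walls. The tails of this pulse change sign, and this allows its two ends to be attached to different states without losing convexity. The general tools are classical: moving planes in integral form [15], Lyapunov–Schmidt reduction [16], gluing of pulses in the spirit of [17], and Wiener–Hopf theory [18].

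Section II lists the possible classes in the continuum model. Section III states the results for the discrete model and proves the nonexistence theorem. The pulse is built in Sec. IV, the fronts in Sec. V, and waves with irregular wakes in Sec. VI. Section VII contains the conclusions, and the Appendix contains three linear lemmas.

## II. Continuum model

In the long-wave limit a front is a jump between a strain $r_+$ ahead and a strain $r_-$ behind. Its velocity $V>0$ satisfies the Rankine–Hugoniot condition

$$\sigma(r_+)-\sigma(r_-)=V^2(r_+-r_-). \tag{2}$$

### A. Well posedness

Let $c_\pm=\sqrt{\sigma'(r_\pm)}$ be the sound speeds. Apart from sonic cases there are four possibilities.

| Class | Velocity | Incoming characteristics | Missing conditions |
|---|---|---|---|
| subkink | $V<c_+,\,c_-$ | 2 | 1 |
| shock | $c_+<V<c_-$ | 3 | 0 |
| superkink | $V>c_+,\,c_-$ | 2 | 1 |
| antishock | $c_-<V<c_+$ | 1 | 2 |

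The last type, called a rarefaction shock in the theory of conservation laws, is not among the classes of [1]. The count suggests that, for a given chain, shocks fill open sets of the $(r_+,V)$ plane, kinks lie on curves, and antishocks occur at isolated points.

### B. Driving force

The jump dissipates energy at the rate $GV$, where

$$G=\int_{r_+}^{r_-}\big[\sigma(r_+)+V^2(y-r_+)-\sigma(y)\big]\,dy$$

is the signed area between the Rayleigh line and the graph of $\sigma$.

## III. Discrete model

### A. Traveling waves

Let $r_n(t)=r(x)$, $x=n-Vt$, with $r$ bounded, and put $\Lambda(x)=(1-|x|)_+$. Since $\Lambda''=\delta_{-1}-2\delta_0+\delta_1$, Eq. (1) says that the bounded function $V^2r-\Lambda*\sigma(r)$ is affine, hence constant. The problem is therefore

$$r=\Lambda*f(r),\qquad f=(\sigma+\text{const})/V^2. \tag{3}$$

The Rayleigh line becomes the diagonal, and we write $a_\pm=f'(r_\pm)=c_\pm^2/V^2$. Equation (3) is invariant under translation and reflection of $x$, and under conjugation of $f$ by an affine change of strain.

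### B. Mechanical radiation

Where $f$ is affine with slope $a$, the modes $e^{\lambda x}$ satisfy

$$aK(\lambda)=1,\qquad K(\lambda)=(2\cosh\lambda-2)/\lambda^2 .$$

The function $K(ik)=4k^{-2}\sin^2(k/2)$ decreases from 1 to 0 on $[0,2\pi]$. Its maximum over $k\ge2\pi$ is $1/a_{\rm res}$, where $a_{\rm res}\approx21.19$ marks the first lattice resonance. For $a\le1$ there is no positive real wave number. For $1<a<a_{\rm res}$ there is exactly one, $k=k(a)$. Its group velocity $V_g=V(k/2)\cot(k/2)$ is less than $V$, so it can be radiated backwards.

By a *front with wake amplitude* $A\ge0$ we mean a solution of (3) with $r_+\ne r_-$ and

$$r(x)\to r_+\quad(x\to+\infty),\qquad r(x)-r_--A\cos(kx+\theta)\to0\quad(x\to-\infty). \tag{4}$$

If $A>0$, we require $V_g<V$ and that $\sigma$ be affine near $[r_--A,r_-+A]$. The admissible fronts of [1] have this form.

### C. Dissipation rate

We need the energy law (cf. [3]) in a form that tolerates a defect $m(x)$. Suppose that $r=\Lambda*s+m$ with $s=f(r)$, and set

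$$J(x)=F(r(x))-\iint_{y,z>0,\ y+z<1}s(x-y)\,s(x+z)\,dy\,dz,\qquad F(y)=\int_0^yf. \tag{5}$$

The double integral has derivative $s(x)\big[\int_x^{x+1}s-\int_{x-1}^xs\big]=s\,(\Lambda*s)'$. Hence $J'=s\,m'$.

Under (4), evaluating $J$ far ahead, and far behind at the zeros of the cosine, gives

$$\int_{\mathbb R}s\,m'\,dx=\int_{r_+}^{r_-}(y-f(y))\,dy-\gamma A^2, \tag{6}$$

$$\gamma=a_-^2\,\frac{2-2\cos k-k\sin k}{2k^2}=\frac{a_-}{2}\Big(1-\frac{V_g}{V}\Big).$$

Note that $\gamma\sim(a_--1)/2$ as $a_-\downarrow1$. For a true front $m=0$, so that

$$G=V^2\gamma A^2\ge0,\qquad\text{and}\qquad G=0\ \text{ if }V\ge c_-. \tag{7}$$

### D. Classification

The first result makes no assumption about the wake.

**Theorem 1.** *Let $\sigma$ be strictly increasing, possibly with jumps, and Lipschitz near $r_+$ with a constant less than $V^2$. Suppose that its graph lies strictly above the Rayleigh line for all $r<r_+$, or strictly below it for all $r>r_+$. Then every nonconstant bounded traveling wave with $r(+\infty)=r_+$ is one of the following:*

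- *a symmetric solitary wave with one hump;*
- *a monotone front with $G=0$, and with $V\ge c_-$ whenever $c_-$ is defined.*

*The condition on the graph may be replaced by the assumption that $r-r_+$ does not change sign.*

The condition holds whenever $\sigma$ is a convex or concave function, as in the Toda chain. It also holds for the bilinear law of [1] with convex energy and the soft phase ahead. There a monotone front ending at or below the switching strain would have $G>0$. Consequently, at velocities between the two sound speeds of that model, only solitary waves can enter the soft phase, however many threshold crossings are allowed.

The main result shows that convexity of the energy alone excludes none of the four classes.

**Theorem 2.** *Let $r_+\neq r_-$, $c_\pm>0$ and $V>\max(c_+,c_-)/\sqrt{a_{\rm res}}$ be given. Let $A=0$ or, if $V<c_-$, let $A\ge0$ be any sufficiently small number. Then there is a law $\sigma\in C^\infty(\mathbb R)$ with $\inf\sigma'>0$, affine with slope $c_\pm^2$ near $r_\pm$, for which (1) has a front (4) with velocity $V$ and wake amplitude $A$. The convergence in (4) is exponential.*

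Thus, above the first resonance and for small $G$, the necessary conditions (2) and (7) are the only restrictions on the macroscopic data of a front in a convex chain.

In Theorem 2 the law depends on the data. The next result shows that shocks and antishocks do not need a finely tuned law.

**Theorem 3.** *There is a smooth law with $\inf\sigma'>0$, affine on two intervals, with the following property. Every law that is sufficiently $C^1$-close to it and affine on the same intervals has an antishock, and has radiating shocks for a nonempty open set of pairs $(r_+,V)$.*

Finally, the wake need not have the form (4).

**Theorem 4.** *There are a polynomial $\sigma$ with $\inf\sigma'>0$, a strain $r_+$, a velocity $V>c_+$ and disjoint compact intervals $D_1,D_2$ with the following property. For every sequence $(i_j)\in\{1,2\}^{\mathbb N}$ there is a bounded traveling wave with $r(+\infty)=r_+$ whose wake is an infinite train of pulses, the $j$th spacing lying in $D_{i_j}$. Waves with different sequences are not translates of each other. The statement persists under small changes of $r_+$ and $V$ and under small $C^1_{\rm loc}$ perturbations of $\sigma$.*

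The precise form of these waves is given in (17).

### E. One-sided waves

*Proof of Theorem 1.* Normalize so that $r_+=0=f(0)$ and $f(y)>y$ for $y<0$. Equation (3) gives $\inf r\ge f(\inf r)$, so $r\ge0$. The condition on the graph is not used again.

Choose $\delta>0$ such that $f$ has a Lipschitz constant $\kappa<1$ on $[0,\delta]$, and $X$ such that $r\le\delta$ on $[X,\infty)$. For $x\ge\lambda$ let $w_\lambda(x)=r(2\lambda-x)-r(x)$. Then

$$w_\lambda(x)=\int_\lambda^\infty\big[\Lambda(x-y)-\Lambda(x+y-2\lambda)\big]\big[s(2\lambda-y)-s(y)\big]dy. \tag{8}$$

For $x,y>\lambda$ the kernel is nonnegative, has integral at most 1, and is positive when $|x-y|<1$.

If $w_\lambda$ can be negative only at points $y\ge X$, then (8) bounds the supremum of its negative part by $\kappa$ times itself. In that case $w_\lambda\ge0$. In particular this holds for all $\lambda\ge X$. Let $\lambda_0$ be the infimum of the numbers $\lambda'$ such that $w_\lambda\ge0$ for all $\lambda\ge\lambda'$.

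Suppose that $\lambda_0$ is finite and $w_{\lambda_0}\not\equiv0$. By (8) and the strict monotonicity of $f$, we have $w_{\lambda_0}>0$ on $(\lambda_0,\infty)$. Moreover

$$r'(\lambda_0)=\int_0^1[s(\lambda_0+y)-s(\lambda_0-y)]\,dy<0.$$

Since $r\in C^1$, it follows that $w_\lambda\ge0$ on $[\lambda,X]$ for $\lambda$ slightly below $\lambda_0$, and hence on $[\lambda,\infty)$. This contradicts the definition of $\lambda_0$. So for finite $\lambda_0$ the wave is symmetric about $\lambda_0$ and nonincreasing to its right.

If $\lambda_0=-\infty$, then $r$ and $s$ are nonincreasing and have a common limit $r_-$ at $-\infty$. The identity $J\equiv0$ gives $F(r_-)=r_-^2/2$, that is, $G=0$. Monotonicity gives $[s(x-y)-s(x)][s(x+z)-s(x)]\le0$. Integrating this over the triangle in (5), we find

$$F(r)\le sr-s^2/2\le r^2/2 .$$

Thus $y^2/2-F(y)\ge0$ on $[0,r_-]$. If $f'(r_-)$ exists, this function vanishes at $r_-$ together with its derivative, and so $f'(r_-)\le1$. ∎

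## IV. Hard-wall model

By Theorem 1, a shock in a convex chain must cross the level $r_+$. We therefore look for a pulse with sign-changing tails. Let $T_0$ be the piecewise linear function on $[0,1]$ with vertices

$$(0,0),\quad(1/4,\,2),\quad(1/2,\,-1),\quad(1,\,3).$$

**Proposition 5.** *There are a smooth nondecreasing $f_0$ and an even solution $r_0$ of $r=\Lambda*f_0(r)$, supported in an interval $[-X,X]$, with the following properties.*

*(a) The law $f_0$ vanishes on an interval arbitrarily close to $[-2,3]$. The functions $f_0(r_0)$ and $f_0'(r_0)$ vanish outside the core $|x|\le X-1$.*

*(b) The pulse has finitely many zeros in $(-X,X)$. Its tail $T(t)=r_0(X-t)$ is arbitrarily close to $T_0$ in $H^1(0,1)$.*

*(c) With $\varphi=(f_0(r_0))'$, the operator*

$$(\psi,\mu)\mapsto\Big(\psi-\Lambda*(f_0'(r_0)\psi)-\mu\varphi,\ \int\psi\varphi\Big)$$

*is invertible on $C_b(\mathbb R)\times\mathbb R$.*

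The proof occupies this section.

### A. Collision pattern

Let the stress vanish between hard walls at $r=-2$ and $r=3$. A wave in which every spring receives impulses $m_j$ at phases $x_j$ has the profile $R(x)=\sum_jm_j\Lambda(x-x_j)$. For small $p,q>0$ take

$$m_0=-12,\qquad m_{\pm1}=20,\qquad m_{\pm2}=-20,\qquad m_{\pm3}=8,$$

$$x_0=0,\qquad x_1=\tfrac12+2p,\qquad x_2=\tfrac34+2p,\qquad x_3=1+5p,$$

and let $-x_{-j}$ be given by the same formulas with $q$ in place of $p$. The table lists the vertices of $R$ on $x\ge0$. Those on $x\le0$ follow by reflection and exchange of $p$ and $q$.

| $x$ | $R(x)$ | Slope to the right |
|---|---|---|
| $x_0$ | $-2$ | $12$ |
| $5p$ | $-2+60p$ | $20$ |
| $1/4-2q$ | $3-40(p+q)$ | $0$ |
| $1/2-2q$ | $3-40(p+q)$ | $20$ |
| $x_1$ | $3$ | $-20$ |
| $x_2$ | $-2$ | $20$ |
| $1$ | $3-40p$ | $8$ |
| $x_3$ | $3$ | $-8$ |
| $x_1+1$ | $-1+24p$ | $12$ |
| $x_2+1$ | $2+24p$ | $-8$ |
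| $x_3+1$ | $0$ | $0$ |

The profile touches the walls only at the seven points $x_j$. Each impulse has the correct sign, and each collision is elastic. At $p=q=0$ we have $R(2-t)=T_0(t)$.

Define the antisymmetric matrix $S_{ji}=\Lambda'(x_j-x_i)$, with $S_{jj}=0$. The pairs at distance less than 1 are $(0,1)$, $(0,2)$, $(1,2)$, $(1,3)$, $(2,3)$ and their mirror images. No distance equals 1, so $S$ is locally constant. Its kernel is the three-dimensional space

$$v_{\pm1}=-v_{\pm2}=v_{\pm3}-v_0 ,$$

which contains $m$.

### B. Smooth walls

Let $W$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For small $\tau>0$ put

$$f_\tau(y)=\tau^{-1}\big[W((y-\theta^+)/\tau)-W((\theta^--y)/\tau)\big].$$

For $m>0$ let $Y_m$ be the even solution of $Y''=-2W(Y)$ that has the form $\vartheta(m)-m|\xi|$ for large $|\xi|$. Extend $Y_m$ and $\vartheta$ as odd functions of $m$. The smoothed impulse $s_m(x)=-Y_m''(x/\tau)/(2\tau)$ is even, has integral $m$, and has support of length $O(\tau)$. For $|x|<1/2$,

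$$\Lambda*s_m=m+\tau Y_m(x/\tau)-\tau\vartheta(m),$$

because both sides have the same second derivative and agree outside that support.

For impulses and phases near those above, let $r=\Lambda*\sum_js_{m_j}(\cdot-x_j)$. Write $\theta_j=\theta^\pm$ according to the sign of $m_j$. In a neighborhood of $x_j$ independent of $\tau$,

$$r=\theta_j+\tau Y_{m_j}\Big(\frac{x-x_j}{\tau}\Big)+\big[R(x_j)-\theta_j-\tau\vartheta(m_j)\big]+(Sm)_j\,(x-x_j). \tag{9}$$

Keep the values of $m_j$, so that $Sm=0$, and let $|x_{\pm2}-x_{\pm1}|=d$. Then

$$R(x_0)=40d-12,\qquad R(x_{\pm3})=8-20d,$$

$$R(x_{\pm1})=R(x_{\pm2})+20d=20|x_{\pm2}|-8|x_{\pm3}|-4.$$

The vanishing of the brackets in (9) is a nonsingular linear system for $d$, $\theta^\pm$ and $20|x_{\pm2}|-8|x_{\pm3}|$. At $\tau=0$ these quantities equal $1/4$, $3$, $-2$ and $7$. The system is therefore solved by $O(\tau)$ shifts of $\theta^\pm$, $x_{\pm2}$ and $x_{\pm3}$ that do not depend on $p,q$.

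With these shifts $f_\tau(r)=s_{m_j}(\cdot-x_j)$ near $x_j$. Elsewhere $r=R+O(\tau)$ lies strictly between the walls. We obtain exact solutions $r_{p,q}$ of $r=\Lambda*f_\tau(r)$.

We claim that the bounded solutions of $\psi=\Lambda*(f_\tau'(r_{p,q})\psi)$ are spanned by the derivatives of $r_{p,q}$ in $x$, $p$ and $q$. Near $x_j$ such a solution satisfies $\psi''=-2f_\tau'(r_{p,q})\psi$. There it is the variation of $\tau Y_{m_j}((x-x_j)/\tau)$ under some increments $\dot m_j,\dot x_j$. Hence $\psi$ is everywhere the corresponding variation of $r$, and the variations of the last two terms in (9) must vanish:

$$S\dot m=0,\qquad \sum_i\Lambda(x_j-x_i)\dot m_i-\sum_iS_{ji}m_i\dot x_i=\tau\vartheta'(m_j)\dot m_j .$$

Multiply the second equation by $\dot m_j$ and sum over $j$. Antisymmetry of $S$ gives

$$\sum_{i,j}\Lambda(x_j-x_i)\dot m_i\dot m_j=O(\tau)|\dot m|^2 .$$

The form on the left is positive definite because $K(ik)>0$ almost everywhere. So $\dot m=0$ and $(m_i\dot x_i)\in\ker S$. The kernel has dimension three, which proves the claim.

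### C. Removal of the degeneracy

Let $f_0=f_\tau+\kappa h$, where $\kappa>0$ is small and $h$ is smooth, nondecreasing, and vanishes exactly on $(-\infty,z]$. Let $\Pi$ be the indicator function of $[-1/2,1/2]$, so that $\Lambda=\Pi*\Pi$. Pulses $r=\Pi*w$ correspond to critical points of the action $\int[w^2/2-F(\Pi*w)]\,dx$ on $L^2$.

At $\kappa=0$ the translates of $r_{p,q}$ give a critical manifold. On it the Hessian is the identity minus a compact operator, and by Sec. IV B its kernel is the tangent space. Lyapunov–Schmidt reduction [16] therefore identifies the nearby critical points with those of a function

$$\text{const}-\kappa U(p,q)+O(\kappa^2),\qquad U=\int H(r_{p,q})\,dx,\qquad H(y)=\int_0^yh.$$

The remainder is estimated in $C^2$, and the reduction preserves the dimension of the kernel of the Hessian. It commutes with translations and reflection. A nondegenerate critical point of $U$ with $p=q$ thus gives an even pulse $r_0$ whose linearization has kernel $\mathbb Rr_0'$.

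As $\tau\to0$, we have $\Lambda*s_m\to m\Lambda$ in $H^1$. After one integration by parts in the second derivatives, this shows that $U$ converges in $C^2$ to $U_0=\int H(R)\,dx$. For $2+24\max(p,q)<z<3-40(p+q)$, the table gives

$$U_0=\text{const}+\frac12H(3-40p-40q)+\frac3{40}\Big(\int_{3-40p}^3H+\int_{3-40q}^3H\Big),$$

$$\partial_pU_0=3H(3-40p)-20\,h(3-40p-40q).$$

First take $h=(y-z)_+$ and, for small $e>0$, set

$$z=3-2e+\frac{3e^2}{40},\qquad 40p=40q=e-\frac{3e^2}{40}.$$

Then $3-40p-z=e$ and $3-80p-z=3e^2/40$, so $\nabla U_0=0$. The Hessian has the nonzero eigenvalues $-120e$ and $1600-120e$. This critical point survives when we smooth $h$ near $z$ and take $\tau$ small. Choosing $\kappa$ last gives $r_0$.

The pulse $r_0$ is $C^1$-close to $r_{p,p}$. For small $e$ it is also $H^1$-close to the profile $R$ with $p=q=0$. Let $X-1$ be the largest point at which $r_0=z$. Then $X$ is close to 2, and $\theta^-<r_0<z$ beyond $X-1$. This gives (a), the support of $r_0$, and the closeness of $T$ to $T_0$.

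With $s_0=f_0(r_0)$ we have

$$T(t)=\int_0^t(t-y)\,s_0(X-1-y)\,dy .$$

This is positive for $0<t\le1/5$, since the integrand is nonnegative there and positive near $y=0$. All other zeros of $r_0$ in $(-X,X)$ lie near transversal zeros of $R$ and are simple. This proves (b).

Finally, the linearization at $r_0$ is Fredholm of index zero on $C_b$. Its kernel is $\mathbb Rr_0'$ and its range is annihilated by $\varphi=f_0'(r_0)r_0'$. Since $\int\varphi^2>0$ and $\int r_0'\varphi>0$, property (c) follows. ∎

## V. Transition fronts

We first construct a front with the limiting slopes $\bar a_\pm=\min(a_\pm,1)$, and then raise them to $a_\pm$.

Let $C_\beta$ denote the continuous functions on $\mathbb R$, or on $[0,\infty)$, with finite norm $\sup e^{\beta|x|}|u(x)|$. Fix $\beta>0$ so small that $2\beta\le\beta_0$, with $\beta_0$ as in Lemma A1, and that $a_\pm K(2\beta)<1$ whenever $a_\pm<1$.

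Let $\chi_\pm$ be smooth functions equal to 1 for $\pm x\ge1$ and to 0 for $\pm x\le0$. The space $\mathcal Y_\beta$ consists of the functions

$$\psi=\tilde\psi+\psi_+\chi_++\psi_-\chi_-,\qquad \tilde\psi\in C_\beta,\quad \psi_\pm\in\mathbb R,$$

where $\psi_\pm=0$ if $\bar a_\pm<1$. Its norm is $\|\tilde\psi\|_{C_\beta}+|\psi_+|+|\psi_-|$.

**Proposition 6.** *There are a smooth $f_*$ with $\inf f_*'>0$ and a solution $r_*$ of (3) with limits $r^*_+<r^*_-$, approached at the rate $O(e^{-2\beta|x|})$. Near $r_\pm^*$ the law $f_*$ is affine with slope $\bar a_\pm$. Moreover $\int f_*(r_*)\varphi'\neq0$, and*

$$\mathcal L(\psi,\mu)=\Big(\psi-\Lambda*(f_*'(r_*)\psi)-\mu\varphi,\ \int\psi\varphi\Big)$$

*is an isomorphism from $\mathcal Y_\beta\times\mathbb R$ onto $C_\beta\times\mathbb R$.*

We prove this in Secs. V A and V B, using a law of the form

$$f_\epsilon(y)=f_0(y)+\epsilon h(y/\epsilon)+60\epsilon\,\zeta(y)+\epsilon^3g(y/\epsilon). \tag{10}$$

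Here $\zeta$ is a smooth nondecreasing step from 0 to 1, concentrated near $y=11/5$. The new function $h$ will be smooth and nondecreasing, equal to $-9$ near $-\infty$ and to $2$ near $+\infty$. The last term will make the energy uniformly convex.

### A. Boundary layers

To leading order, the stress added on the tail of the pulse is $\epsilon h_\infty(T)$, where $h_\infty(y)=-9$ for $y<0$ and $h_\infty(y)=2+60\zeta(y)$ for $y>0$. Beyond the tail we write $r=\epsilon\rho(\xi)$ with $\xi=|x|-X\ge0$. This leads to the half-line problem

$$\rho(\xi)=I(1-\xi)+\Lambda_+[h(\rho)](\xi), \tag{11}$$

$$\Lambda_+u(\xi)=\int_0^\infty\Lambda(\xi-y)u(y)\,dy,\qquad I(t)=\int_0^1(t-y)_+\,h_\infty(T(y))\,dy .$$

We want (11) to have two solutions with disjoint ranges, one for each end of the pulse. If $h$ were equal to a constant $j\in\{0,1\}$, the solution would be $j+I_j(1-\xi)$, where $I_j(t)=I(t)-jt_+^2/2$. We claim that

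$$\frac{t^2-1}{2}<I(t)<\frac12\ \ \text{on }[0,1],\qquad I_j(1/4)>0>I_j(9/10)\ \ \text{for }j=0,1. \tag{12}$$

These inequalities are strict, so it suffices to check them for $T=T_0$ and a sharp step $\zeta$. In that case

$$I=t^2-\tfrac{11}2\big[(t-\tfrac5{12})_+^2-(t-\tfrac58)_+^2\big]+30\,(t-\tfrac9{10})_+^2 .$$

- On $[0,5/8]$ we have $0\le I\le t^2<1/2$, and $I(1/4)=1/16$.
- On $[5/8,9/10]$ the function $I=t^2-\frac{55}{24}(t-\frac{25}{48})$ decreases to $-0.0589\ldots$, while $(t^2-1)/2\le-0.095$.
- On $[9/10,1]$ the function $I$ is convex and $I(1)<0.21$. With $t=9/10+y$, we have $I+(1-t^2)/2>0.036-1.4y+30y^2$, and this quadratic has no real root.

This proves (12).

Choose $\ell>0$ such that $I_0<1/2-2\ell$ and $1+I_1>1/2+2\ell$. Choose also two intervals in $[1/10,1]$, of a common length $\ell'$, such that both functions $I_j(1-\xi)$ are positive on the first and negative on the second. We take these intervals closed, and put $c=\ell'/16000$.

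Let $\mathrm{sat}$ be a smooth odd function with $|\mathrm{sat}|\le1$ and $0\le\mathrm{sat}'\le1$, equal to the identity on $|y|\le1-c/2$. Write $\bar a_0=\bar a_+$ and $\bar a_1=\bar a_-$. For small $\delta>0$ define

$$h_j(y)=j+\delta\,\mathrm{sat}\big(\bar a_j(y-j)/\delta\big).$$

Any solution $\rho_j$ of (11) with $h=h_j$ lies within $\delta$ of $j+I_j(1-\xi)$.

*Supersonic case, $\bar a_j<1$.* Equation (11) is a contraction in $j+C_{2\beta}$. It has a solution with limit $b_j=j$. The linearization is invertible on $C_{2\beta}$ and on $C_\beta$.

*Sonic case, $\bar a_j=1$.* Monotone iteration from $I(1-\xi)+\Lambda_+(j-\delta)$ gives a bounded solution. Let $u=(\rho_j-j)/\delta$. For $\xi\ge1$ it satisfies $u=\Lambda*\mathrm{sat}(u)$.

For small $\delta$ we have $u<0$ on the second of the chosen intervals. Hence $u\le1-\ell'/20$ on $[1,21/20]$. Since $\int_1^{21/20}\Lambda(\xi-y)\,dy\ge1/800$ for $1\le\xi\le2$, it follows that $u\le1-c$ on $[1,2]$. Lemma A2(i), applied to $(u(\cdot+2)-1+c)_+$, extends this bound to all $\xi\ge1$. The first interval gives $u\ge-1+c$ there in the same way.

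Thus for $\xi\ge1$ the solution stays strictly inside the interval on which $h_j$ is the identity, and $\rho_j-\Lambda_+\rho_j$ has compact support. Lemma A2 gives $\rho_j\in b_j+C_{2\beta}$, with $b_j$ in the interior of that interval.

The linearization $\psi\mapsto\psi-\Lambda_+(h_j'(\rho_j)\psi)$ is a compact perturbation of $1-\Lambda_+$. It is injective by Lemma A2(i), applied to $|\psi|$. It is therefore an isomorphism from $\mathbb R\oplus C_\beta$ onto $C_\beta$, and likewise for the weight $2\beta$.

We now assemble $h$. Set $h=h_0$ on $[-1,1/2-\ell]$ and $h=h_1$ on $[1/2+\ell,2]$, and extend it smoothly and monotonically. For small $\delta$, both $\rho_0$ and $\rho_1$ solve (11) with this one function $h$.

If the rise of $h$ in the gap is concentrated near $1/2+t$, where $|t|<\ell$, then $\int_{b_0}^{b_1}(y-h)\,dy$ is close to $t+O(\delta)$. A convex combination of two such choices therefore gives

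$$\int_{b_0}^{b_1}(y-h(y))\,dy=0. \tag{13}$$

Finally, let $g(y)=y$ outside two compact neighborhoods of $b_0$ and $b_1$ on which $h'>0$. Inside them choose $g$ smooth, zero near $b_0$ and $b_1$, and such that $\int_{b_0}^{b_1}g=0$. Then $f_\epsilon'\ge\epsilon^2$ for small $\epsilon$.

### B. Matching

Put $r=r_0+\epsilon\rho$. We solve $r=\Lambda*f_\epsilon(r)+\epsilon\mu\varphi$ with $\int\rho\varphi=0$, and then show that $\mu=0$. After subtracting the equation for $r_0$ and dividing by $\epsilon$, the equation tends to

$$\rho=\Lambda*\big[f_0'(r_0)\rho+h_\infty(r_0)\mathbf 1_{|x|<X}+h(\rho)\mathbf 1_{|x|>X}\big]+\mu\varphi. \tag{14}$$

On each half-line $|x|\ge X$ this is exactly (11), by Proposition 5(a). We take $\rho_0$ on the right and $\rho_1$ on the left. The remaining problem is linear and has a unique solution by Proposition 5(c). Call the resulting solution $(\rho^0,\mu^0)$.

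The linearization of (14) has the same triangular structure. Together with the condition on $\int\rho\varphi$, it is therefore an isomorphism from $\mathcal Y_\beta\times\mathbb R$ onto $C_\beta\times\mathbb R$. The same holds for the weight $2\beta$.

It remains to justify the limit. By Proposition 5(b), the measure of $\{|x|<X:|r_0|\le C\epsilon\}$ tends to zero. Elsewhere in $|x|<X$, for a suitable $C$, we have $h(r_0/\epsilon+\rho)\in\{-9,2\}$ and $h'(r_0/\epsilon+\rho)=0$. All other errors are $O(\epsilon)$ and are supported in a fixed bounded set.

Thus the integrand and its derivative in $\rho$ converge in $L^1$, uniformly for $\rho$ in a small ball of $\rho^0+\mathcal Y_{2\beta}$. After convolution with $\Lambda$ this is $C^1$ convergence of the maps. The implicit function theorem gives a solution near $(\rho^0,\mu^0)$ for small $\epsilon$. Its linearization is invertible for both weights.

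The limit of $\rho$ on a sonic side may move, but only within the interval where $h$ is the identity and $g=0$. By (13), the right side of (6) therefore vanishes. Hence $\mu\int f_\epsilon(r)\varphi'=0$. The integral tends to $-\int\varphi^2\ne0$, so $\mu=0$. Fixing a small $\epsilon$ proves Proposition 6. ∎

### C. Change of the elastic moduli

*Proof of Theorem 2.* We change the slope slowly, on a logarithmic scale of the distance to the limiting strain. Let $\alpha:\mathbb R\to[0,1]$ be smooth, with $\alpha=1$ on $(-\infty,-2]$, $\alpha=0$ on $[-1,\infty)$ and $-2\le\alpha'\le0$. For large $N$ set

$$\Theta(y)=y\,\alpha(N^{-1}\ln|y|).$$

Then $\Theta(y)=y$ for $|y|\le e^{-2N}$, $\Theta(y)=0$ for $|y|\ge e^{-N}$, and $-2/N\le\Theta'\le1$.

Let $\psi$ lie in the ball of small radius $\varrho$ in $\mathcal Y_\beta$. Put $r_\pm=r_\pm^*+\psi_\pm$ and $A=A_0(r_--r_+)$, where $A_0\ge0$ is small and $A_0=0$ unless $a_->1$. With $k=k(a_-)$, define

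$$r=r_*+\psi+A\chi_-\cos kx,$$

$$f(y)=f_*(y)+\sum_\pm(a_\pm-\bar a_\pm)\,\Theta(y-r_\pm)+\nu\,g_1(y).$$

Here $g_1$ is a fixed smooth bump of integral 1, supported strictly between $r_+^*$ and $r_-^*$. The number $\nu=O(e^{-2N}+A_0^2)$ is chosen so that the right side of (6) vanishes.

For large $N$ and small $A_0$ we have $\inf f'>0$. Near $r_\pm$ the law is $f(y)=r_\pm+a_\pm(y-r_\pm)$. Also $\int f(r)\varphi'\ne0$. By (6), it is enough to solve

$$r=\Lambda*f(r)+\mu\varphi,\qquad\int\psi\varphi=0, \tag{15}$$

since $\mu=0$ then follows.

The terms containing $\Theta$ are not small in $C_\beta$. We write them as a linear term with a slowly varying coefficient. Define the envelope

$$E(x)=\sup_y|\tilde\psi(y)|\,e^{-|x-y|}.$$

It satisfies $|\tilde\psi|\le E\le\varrho e^{-\beta|x|}$, and $\ln E$ is 1-Lipschitz unless $E\equiv0$. With the convention $\alpha(-\infty)=1$, put

$$q_\psi(x)=(a_\pm-\bar a_\pm)\min(1,|x|/N)\,\alpha(N^{-1}\ln E(x)),\qquad\pm x\ge0 .$$

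This function has Lipschitz constant $O(1/N)$. We claim that

$$\sum_\pm(a_\pm-\bar a_\pm)\,\Theta(r_*+\psi-r_\pm)=q_\psi\tilde\psi+o(1)\quad\text{in }C_\beta \tag{16}$$

as $N\to\infty$, uniformly on the ball.

For $|x|\le1$ both terms are $O(1/N)$. For $x\ge1$ the term with $r_-$ is $O(e^{-N})$ and is supported in a fixed bounded set. For the term with $r_+$ we have

$$|\Theta(r_*-r_+^*+\tilde\psi)-\Theta(\tilde\psi)|\le\min(2e^{-N},Ce^{-2\beta x})\le C'e^{-N/2}e^{-\beta x},$$

$$\big(1-\min(1,x/N)\big)\,|\Theta(\tilde\psi)|\le e^{-(1-\beta)N}e^{-\beta x},$$

$$\big|\Theta(\tilde\psi)-\alpha(N^{-1}\ln E)\,\tilde\psi\big|\le\frac2N|\tilde\psi|\ln\frac{E}{|\tilde\psi|}\le\frac EN .$$

The region $x\le-1$ is treated in the same way. This proves (16).

Three other contributions remain. The Taylor remainder of $f_*$ is $O(\varrho^2)$ and has bounded support, because $f_*$ is affine near $r^*_\pm$. The term $\nu g_1(r)$ is small and has bounded support. The wake solves the linear equation exactly to the left of a point that depends only on $N$, provided $A<e^{-2N}/2$. It therefore contributes at most $C_NA_0$ in $C_\beta$.

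With $\mathcal L_q(\psi,\mu)=\mathcal L(\psi,\mu)-(\Lambda*(q\tilde\psi),0)$, problem (15) becomes

$$\mathcal L_{q_\psi}(\psi,\mu)=(\mathcal R(\psi),0),\qquad\|\mathcal R(\psi)\|_{C_\beta}\le C\varrho^2+o(1)+C_NA_0 .$$

By Lemma A3 the operators $\mathcal L_{q_\psi}^{-1}$ are uniformly bounded for large $N$. Choose $\varrho$ small, then $N$ large, and then any sufficiently small $A_0$. The first component of $\mathcal L_{q_\psi}^{-1}(\mathcal R(\psi),0)$ then maps the ball into itself.

Regard the ball as a closed convex subset of $\mathcal Y_{\beta/2}$. The image of the map consists of uniformly Lipschitz functions, so it is relatively compact in that space. If $\psi_n\to\psi$ there, then $q_{\psi_n}$ and $\mathcal R(\psi_n)$ converge locally uniformly. Uniqueness for the linear problem and compactness then show that the map is continuous. Schauder's theorem gives a fixed point, which solves (15).

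An affine change of strain moves $r_\pm$ to the prescribed values. It preserves the slopes and the relative amplitude $A_0$. The law $\sigma=V^2f$ has all the required properties. ∎

### D. Persistence

*Proof of Theorem 3.* Apply Proposition 6 with $\bar a_+=1/2$ and $\bar a_-=1$. Write $b=r_-^*$ and $L=b-r_+^*$. Let $f_*$ be affine on an interval $P_+$ around $r_+^*$ and on $P_-=[b-5d,b+5d]$. Choose a smooth compactly supported $g_2$ with

$$g_2=0\ \text{on }P_+,\qquad g_2(y)=y-b\ \text{on }P_-,\qquad\int_{r_+^*}^bg_2=0 .$$

For small $\eta>0$, let $\sigma$ be any law that is affine on $P_\pm$ and lies within $\eta^2$ of $f_*+\eta g_2$ in $C^1$.

For $|e|\le d$ and $|t|\le1/2$ put $r_-=b+e$ and $V^{-2}=1+\eta t$. The corresponding law in (3) is

$$f=r_-+V^{-2}[\sigma-\sigma(r_-)]=f_*+\eta\,[g_2-e+t(f_*-r_-)]+O(\eta^2).$$

It has a fixed point $r_+=r_+^*+O(\eta)$ with $a_+<1$. Also $a_-=1+\eta(1+t)+O(\eta^2)>1$, so $k\to0$ as $\eta\to0$.

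For $0\le B\le d$ we seek a solution of $r=\Lambda*f(r)+\mu\varphi$ in the form

$$r=r_*+w+(r_+-r_+^*)\chi_++\chi_-\big[e+(v-e)\cos kx+B\sin kx\big].$$

The unknowns are $\mu$ and $\psi=w+v\chi_-\in\mathcal Y_\beta$, subject to $\int\psi\varphi=0$.

Outside a fixed bounded set the profile takes values in $P_\pm$, and the nondecaying terms cancel exactly. On that set the square bracket tends to $v$ as $\eta\to0$. The equation therefore converges in $C^1$ to the one for $f_*$, whose derivative is $\mathcal L$. The implicit function theorem gives a solution that is continuous in $(e,t,B)$, with $v\to0$ uniformly.

Its wake amplitude satisfies $A^2=(v-e)^2+B^2$. Using $\int_{r_+^*}^{r_-}(y-f_*)\,dy=0$, we find

$$\frac2\eta\Big[\int_{r_+}^{r_-}(y-f)\,dy-\gamma A^2\Big]=(1+t)(L^2+2eL-B^2)-L^2+o(1).$$

Denote the left side by $\Delta(e,t,B)$. By (6), $\mu=0$ exactly when $\Delta=0$.

Take $e=0$ and a small fixed $t>0$. For small $\eta$, we have $\Delta>0$ at $B=0$ and $\Delta<0$ at $B=d$. The same holds for all nearby $(e,t)$. Each such pair gives a shock with $A\ge B>0$. Since $a_\pm\ne1$, the map $(e,t)\mapsto(r_+,V)$ is a local diffeomorphism, so these shocks fill an open set.

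Now take $B=0$. As $\eta\to0$, the map $(e,t)\mapsto(e-v,\Delta)$ converges uniformly to a map with a nondegenerate zero at the origin. By Brouwer degree it has a zero for small $\eta$. This zero gives a shock with $A=0$, and its reflection $r(-x)$ is an antishock. ∎

## VI. Pulse trains

*Proof of Theorem 4.* We place copies of $r_0$ so that their tails overlap, and balance the forces between them.

Let $h$ now be a smooth function with $h(0)=0$ and $h'>0$, and let $H(y)=\int_0^yh$. Consider any $f$ with $f(0)=0$ that lies within $\epsilon^2$ of $f_0+\epsilon h$ in $C^1([-3,4])$. For overlaps $t_j\in[5/8,3/4]$ we seek

$$r(x)=\sum_{j=1}^nr_0(x-y_j)+\psi(x),\qquad y_1=0,\quad y_j-y_{j+1}=2X-t_j,\quad\|\psi\|_\infty\le C\epsilon. \tag{17}$$

### A. Reduction

On $0\le y\le t$ the function $T_0(y)+T_0(t-y)$ is piecewise linear. It equals $l=8t-5$ on $[0,t-1/2]$ and on $[1/2,t]$. It equals $u=10-12t$ on $[1/4,t-1/4]$, and it has slopes $\pm20$ in between. Its values lie in $[0,5/2]$, well inside the interval where $f_0$ vanishes. The sum of pulses in (17) is therefore an exact solution for $f_0$.

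The cores of the pulses are more than a unit distance apart. The linearized equations on different cores thus decouple, and Proposition 5(c) bounds the inverse uniformly in $n$ and $t_j$. Writing $\varphi_j=\varphi(\cdot-y_j)$, we obtain from the contraction principle a solution of

$$r=\Lambda*f(r)+\sum_j\mu_j\varphi_j,\qquad\int\psi\varphi_j=0,$$

of the form (17). It is continuous in the $t_j$, and $C$ is independent of $n$. Beyond the outer pulses $|f(r)|\le C\epsilon|r|$, so $r$ decays exponentially there, uniformly in $n$.

The function $J$ of (5) is constant between cores and vanishes at both infinities. Across the $j$th core it changes by $\mu_j\big(-\int\varphi^2+O(\epsilon)\big)$. Hence all $\mu_j$ vanish if $J$ vanishes in all $n-1$ gaps.

In a gap with overlap $t$, evaluate $J$ at the right end $x$ of the support of the rear pulse. Extend $T$ by zero to negative arguments. For $0<y<1$,

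$$s(x-y)=\epsilon h\big(T(y)+T(t-y)\big)+O(\epsilon^2),$$

$$\int_0^{1-y}s(x+z)\,dz=T'(t-y)+O(\epsilon).$$

The second relation follows from $r_0'=\Lambda'*f_0(r_0)$ for the pulse in front. Therefore

$$J=\epsilon M(t)+O(\epsilon^2),\qquad M(t)=H(T(t))-\int_0^th\big(T(y)+T(t-y)\big)\,T'(y)\,dy .$$

### B. Binding distances

For $T=T_0$, the description of the overlap above gives

$$M(t)=\tfrac15\big[4H(l)+H(u)\big]+(4t-2)\big[3h(u)-4h(l)\big].$$

For the step function $h=12\cdot\mathbf 1_{y>1/5}+\mathbf 1_{y>1}$ this yields

$$M(5/8)>0,\qquad M(2/3)=-1/5,\qquad M(17/24)=1/5 .$$

At these three points neither $l$ nor $u$ is at a jump of $h$. The signs therefore persist for a smooth approximation with $h(0)=0$ and $h'>0$.

For that approximation there are two disjoint compact intervals of $t$, on each of which $M$ has opposite signs at the endpoints. These signs persist when $T$ is close enough to $T_0$ in $H^1$. For small $\epsilon$ they are also the signs of $J$ in the $j$th gap, whatever the other overlaps. Let $D_1,D_2$ be the images of the two intervals under $t\mapsto2X-t$.

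For every $n$ and every sequence $(i_j)$, the Poincaré–Miranda theorem gives spacings in $D_{i_j}$ for which $J$ vanishes in all gaps. These are exact solitary waves with $n$ pulses. They are uniformly bounded and uniformly Lipschitz. A diagonal subsequence converges as $n\to\infty$ to a solution of the form (17) with $n=\infty$ and $r(+\infty)=0$.

The profile falls below $-3/2$ only near the points $y_j$ and $y_j\pm3/4$, and it does so near each of them. This set determines the spacings up to an error that can be made less than half the distance between $D_1$ and $D_2$. Different sequences therefore give waves that are not translates of each other.

Finally, take $\sigma(0)=0$ and $\sigma'=Q^2+\epsilon^3$, where the polynomial $Q$ approximates $(f_0'+\epsilon h')^{1/2}$ on $[-3,4]$. For a sufficiently good approximation, $f=\sigma$ lies within $\epsilon^2/2$ of $f_0+\epsilon h$. The required bound $\epsilon^2$ then also holds for $f(y)=[\tilde\sigma(r_++y)-\tilde\sigma(r_+)]/V^2$ whenever $(\tilde\sigma,r_+,V)$ is near $(\sigma,0,1)$. ∎

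Each pulse has area close to $\sum_jm_j=4$. Long averages of the strain in the wake therefore stay away from $r_+$, so these waves do change the macroscopic state of the chain.

## VII. Conclusions

The absence of steady shocks in the convex bilinear chain follows from a one-sided property of its stress–strain curve, which forces the profile to stay on one side of the state ahead. Convexity of the energy does not imply this property. Among smooth, uniformly convex chains all four orderings of $V$ relative to $c_\pm$ occur, and both classes that can radiate do so. The three classes of [1] must therefore be supplemented by antishocks. Once nonlinear wakes are admitted, even the law, the velocity and the state ahead together leave uncountably many possible waves.

The results have several limits. The laws are specially constructed, and the fronts of Theorems 2 and 3 contain an excursion much larger than their net strain jump. We make no claim about dynamical stability. Theorem 2 does not cover velocities below the first resonance or large driving forces. The cubic law $\sigma=r+r^3$ at $r_+=0$ falls outside both the graph condition of Theorem 1 and our constructions, and we do not know whether it carries steady shocks.

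## Appendix: Some linear results

**Lemma A1.** *Let $\hat a=\max(1,a_+,a_-)<a_{\rm res}$. There is $\beta_0\in(0,1]$ such that $aK(\lambda)\ne1$ for $1\le a\le\hat a$ and $0<|\operatorname{Re}\lambda|\le\beta_0$.*

*Proof.* The roots in $|\operatorname{Re}\lambda|\le1$ are uniformly bounded. If the claim fails, there are roots $\lambda_n\to ik$ with $\operatorname{Re}\lambda_n\ne0$. Then $K(ik)\ge1/\hat a$, so $|k|<2\pi$.

If $k\ne0$, the function $K$ is injective near $ik$. Yet it takes the same real value at the distinct points $\lambda_n$ and $-\bar\lambda_n$, a contradiction.

If $k=0$, then $K$ is locally an injective function of $\lambda^2$ with real coefficients. Hence $\lambda_n^2$ is real, and so $\lambda_n$ is real. But then $K(\lambda_n)>1$, again a contradiction. ∎

**Lemma A2.** *(i) If $v$ is bounded and continuous on $[0,\infty)$ and $0\le v\le\Lambda_+v$, then $v=0$. In particular, $1-\Lambda_+$ is injective on bounded continuous functions.*

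*(ii) For $0<\beta\le\beta_0$, the operator $1-\Lambda_+$ is an isomorphism from $\mathbb R\oplus C_\beta$ onto $C_\beta$.*

*Proof.* (i) Extend $v$ by zero to $[-1,0)$, and let $\epsilon>0$. If $v-\epsilon(\xi+1)$ is positive somewhere, it has a leftmost maximum point on $[0,\infty)$. At that point it strictly exceeds its average against $\Lambda$, contrary to the hypothesis. Letting $\epsilon\to0$ gives $v=0$.

(ii) Krein's theorem [18] states that the identity minus a half-line convolution with an integrable kernel is Fredholm on bounded continuous functions if its symbol does not vanish. The index is minus the winding number of the symbol. Conjugation by $e^{\beta\xi}$ turns $1-\Lambda_+$ on $C_\beta$ into such an operator, with symbol $1-K(\beta+ik)$.

In the strip $|\operatorname{Re}\lambda|\le\beta$, the even function $1-K$ has only a double zero at the origin. By the argument principle the index is $\pm1$. By (i) it is $-1$. Adding the constants to the domain raises the index to zero, and the operator remains injective. ∎

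**Lemma A3.** *Consider the functions $q$ with $q(0)=0$ and $0\le q(x)\le a_\pm-\bar a_\pm$ for $\pm x\ge0$. If their Lipschitz constants are below a sufficiently small bound, the operators $\mathcal L_q:\mathcal Y_\beta\times\mathbb R\to C_\beta\times\mathbb R$ have uniformly bounded inverses.*

*Proof.* It suffices to prove a uniform lower bound, since the method of continuity along $\mathcal L_{tq}$, $0\le t\le1$, then gives invertibility. Suppose that $\|(\psi_n,\mu_n)\|=1$, that $\mathcal L_{q_n}(\psi_n,\mu_n)\to0$, and that $\operatorname{Lip}q_n\to0$.

Then $q_n\to0$ locally uniformly, and the $\psi_n$ are uniformly Lipschitz up to vanishing errors. Along a subsequence, $\tilde\psi_n$ converges locally uniformly and $\psi_{n,\pm}$ and $\mu_n$ converge. The limit lies in $\ker\mathcal L=\{0\}$.

Hence there are points $|x_n|\to\infty$ with $e^{\beta|x_n|}|\tilde\psi_n(x_n)|\ge1/2$. Assume $x_n\to+\infty$; the other case is the same. A subsequence of $e^{\beta x_n}\tilde\psi_n(x_n+\cdot)$ converges locally uniformly to a function $v\ne0$ with

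$$|v(x)|\le e^{-\beta x},\qquad v=a\,\Lambda*v,$$

for some $a\in[\bar a_+,a_+]$.

The bounded function $e^{\beta x}v$ solves a homogeneous convolution equation with symbol $1-aK(\beta+ik)$. This symbol does not vanish, by Lemma A1 if $a\ge1$ and by the choice of $\beta$ if $a<1$. Wiener's lemma gives $v=0$, a contradiction. ∎

## References

[1] N. Gorbushin, A. Vainchtein and L. Truskinovsky, Transition fronts and their universality classes, arXiv:2104.05649.

[2] G. Iooss, Nonlinearity **13**, 849 (2000).

[3] M. Herrmann and J. D. M. Rademacher, Heteroclinic travelling waves in convex FPU-type chains, arXiv:0812.1712.

[4] M. Herrmann, Action minimizing fronts in general FPU-type chains, arXiv:1002.0263.

[5] A. Vainchtein and L. Truskinovsky, When discrete fronts and pulses form a single family: FPU chain with hardening-softening springs, arXiv:2401.16593.

[6] L. Truskinovsky and A. Vainchtein, SIAM J. Appl. Math. **66**, 533 (2005).

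[7] L. Slepyan, A. Cherkaev and E. Cherkaev, J. Mech. Phys. Solids **53**, 407 (2005).

[8] E. Trofimov and A. Vainchtein, Continuum Mech. Thermodyn. **22**, 317 (2010).

[9] H. Schwetlick and J. Zimmer, SIAM J. Math. Anal. **41**, 1231 (2009).

[10] M. Herrmann, K. Matthies, H. Schwetlick and J. Zimmer, Subsonic phase transition waves in bistable lattice models with small spinodal region, arXiv:1206.0268.

[11] M. Herrmann, G. James and K. Matthies, Fronts in dissipative Fermi-Pasta-Ulam-Tsingou chains, arXiv:2503.19518.

[12] B. L. Holian and G. K. Straub, Phys. Rev. B **18**, 1593 (1978).

[13] P. Sprenger and M. A. Hoefer, Nonlinearity **33**, 3268 (2020).

[14] G. Iooss and G. James, Chaos **15**, 015113 (2005).

[15] W. Chen, C. Li and B. Ou, Comm. Pure Appl. Math. **59**, 330 (2006).

[16] A. Ambrosetti and A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$* (Birkhäuser, 2006), Chap. 2.

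[17] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).

[18] M. G. Krein, Amer. Math. Soc. Transl. (2) **22**, 163 (1962).
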